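# A Short Proof of the Dual Lyapunov-Krasovskii Stability Condition for Multi-Delay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Peet's dual stability theorem for linear systems with multiple delays. First, we show that the abstract duality principle behind the original proof fails as first stated, and we recall how it is repaired. Second, we bypass that principle by evaluating the two quadratic forms of the theorem at one explicit vector for each characteristic root. An integration by parts and a completed square then place the root in the open left half-plane. The argument uses no semigroup, no inverse operator and no invariance of the state-space. It also proves more, since the Lyapunov form need only be nonnegative, and the derivative form need only be strictly negative in the present state.

## I. Introduction

Dual Lyapunov inequalities are of interest because they make state-feedback synthesis convex. For systems with several delays, such an inequality was introduced by Peet [1], who identifies two results as the contribution of that paper. The first [1, Thm. 1] is an abstract principle for a generator $\mathcal A$ with domain $X$ and a coercive operator $\mathcal P:X\to X$. The second [1, Thm. 5] is the stability theorem for multi-delay systems, on which the computational tests are based.

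The known proof of the stability theorem uses the Lyapunov functional $\langle y,\mathcal P^{-1}y\rangle$. One shows that a structured operator $\mathcal P$ is self-adjoint and maps $X$ into $X$, inverts it, expands $\langle z,\mathcal{AP}z\rangle$, and applies the abstract principle to the delay semigroup. One must also show that $\mathcal P^{-1}$ maps $X$ into $X$. This step is missing from [1] and was supplied in [2] (see also [3, Thm. 2 and Lemma 4]). The resulting proof is the simplest we know of in the literature.

The purpose of this paper is to remove these operator-theoretic steps. Our model is the classical eigenvector proof of Lyapunov's theorem. Suppose $P\ge0$ and $AP+PA^T<0$. If $A^Tv=\lambda v$ with $v\neq0$, then

$$0>v^*(AP+PA^T)v=2(\operatorname{Re}\lambda)\,v^*Pv,$$

so $\operatorname{Re}\lambda<0$, and $P$ is never inverted. For a delay system there is an obstacle: the analogue of $v$ violates the boundary condition which defines $X$, and the dual inequality is only assumed on $X$. Our observation is that this violation contributes a perfect square with the favorable sign.

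Several ingredients are known. Our test vector is an eigenvector of the adjoint generator, whose relation to the transposed delay equation is classical [4], [5]. Transposition has been used to obtain synthesis conditions in [6] and, for partial integral equations, in [7]. Primal functionals are evaluated on exponential solutions in [8]. Lemma 3 is an approximation argument of a standard kind, cf. [9]. What we believe to be new is the identity of Lemma 4, the proof it yields, and the counterexample of Proposition 1.

Sections II and III fix notation and recall the root criterion for stability. Section IV deals with the abstract principle, which is false as printed in [1] and is a change of variables once repaired. Sections V and VI contain the complete proof of the stability theorem, and do not depend on Section IV or on any result of [1].

## II. Notation

We write $W_2$ for the Sobolev space of square-integrable functions with square-integrable first derivatives, on an interval or a rectangle. The conjugate transpose of $v$ is $v^*$ and its Euclidean norm is $|v|$. Indices $i,j$ run over $\{1,\dots,K\}$. We abbreviate $\tau:=\tau_K$ and $\int_i:=\int_{-\tau_i}^0$, and omit variables of integration when they are clear.

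## III. Stability of Time-Delay Systems

Consider the system

$$\dot x(t)=A_0x(t)+\sum_{i}A_ix(t-\tau_i),\tag{1}$$

where $A_0,A_i\in\mathbb R^{n\times n}$ and $0<\tau_1<\dots<\tau_K$. A *characteristic root* is a number $\lambda\in\mathbb C$ such that

$$\det\Big(\lambda I-A_0-\sum_ie^{-\lambda\tau_i}A_i\Big)=0.$$

The only fact about (1) which our proof requires is the textbook criterion [4, Ch. 7]: *System (1) is exponentially stable if and only if every characteristic root has negative real part.*

Following [1], let $Z$ be the space of tuples $z=(x,\phi_1,\dots,\phi_K)$ with $x\in\mathbb R^n$ and $\phi_i\in L_2([-\tau_i,0];\mathbb R^n)$, normed by $\|z\|^2=\tau|x|^2+\sum_i\int_i|\phi_i|^2$. Define

$$Y:=\{z\in Z:\ \phi_i\in W_2\text{ for all }i\},\qquad X:=\{z\in Y:\ \phi_i(0)=x\text{ for all }i\}.$$

The generator of (1) has domain $X$ and is given by

$$\mathcal Az=\Big(A_0x+\sum_iA_i\phi_i(-\tau_i),\ \dot\phi_1,\dots,\dot\phi_K\Big).$$

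## IV. The Abstract Dual Stability Condition

Let $\mathcal A$, with domain $X$, generate a strongly continuous semigroup $T(t)$ on a real Hilbert space $Z$. In [1, Thm. 1] it is asserted that $T(t)$ is exponentially stable if there is a bounded, self-adjoint, coercive operator $\mathcal P$ with $\mathcal P(X)\subset X$ and

$$2\langle z,\mathcal{AP}z\rangle\le-\|z\|^2\qquad\text{for all }z\in X.\tag{2}$$

This statement cannot be proved, even for the generator of a delay system.

**Proposition 1.** *Let $n=K=\tau=1$ and $A_0=A_1=0$, so that (1) is $\dot x=0$ and is not exponentially stable. There exists a bounded, self-adjoint, coercive operator $\mathcal P$ on $Z$ which maps $X$ into $X$ and satisfies (2).*

The construction is given in the Appendix. It shows that the hypothesis $\mathcal P(X)=X$, added in [2], cannot simply be omitted. For completeness we recall the repaired statement with a condensed form of Peet's argument, for which we claim no novelty.

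**Theorem 2.** *If $\mathcal P$ is bounded, self-adjoint and coercive, $\mathcal P(X)=X$, and (2) holds, then $T(t)$ is exponentially stable.*

*Proof.* For $y\in X$, the function $z(t)=\mathcal P^{-1}T(t)y$ takes values in $X$ and satisfies $\mathcal P\dot z=\mathcal{AP}z$. Hence $f=\langle z,\mathcal Pz\rangle$ obeys $\dot f\le-\|z\|^2\le-f/\|\mathcal P\|$. Since $f(t)$ is bounded above and below by positive multiples of $\|T(t)y\|^2$, and $X$ is dense, the result follows. ∎

For the generator of (1), an eigenvector gives a shorter argument. A characteristic root $\lambda$ is an eigenvalue of $\mathcal A$. If $\mathcal P(X)=X$, the eigenvector can be written as $\mathcal Pz$ with $z$ in the complexification of $X$. Then (2) reads $2(\operatorname{Re}\lambda)\langle z,\mathcal Pz\rangle\le-\|z\|^2<0$, so $\operatorname{Re}\lambda<0$.

Both arguments require solving an equation $\mathcal Pz=y$ within $X$. We now avoid this by using an eigenvector of the adjoint.

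## V. Structured Forms: Multiple Delays

Let $P$ be a real symmetric $n\times n$ matrix. Let $Q_i,S_i$ on $[-\tau_i,0]$ and $R_{ij}$ on $[-\tau_i,0]\times[-\tau_j,0]$ be real $n\times n$ matrix functions of class $W_2$. As in [1], we require that for all $i,j$,

$$S_i(s)=S_i(s)^T,\qquad R_{ij}(s,\theta)=R_{ji}(\theta,s)^T,\tag{3}$$

$$P=\tau Q_i(0)^T+\tau S_i(0),\qquad Q_j(s)=R_{ij}(0,s).\tag{4}$$

The symmetry of $P$ and the regularity of $Q_i$ are implicit in [1], where $\mathcal P$ is self-adjoint and $\dot Q_i$ appears in the statement.

For $z=(x,\phi_1,\dots,\phi_K)\in Y$, put $y_i:=\phi_i(-\tau_i)$ and define

$$\begin{aligned}
V(z):={}&\tau x^*Px+\tau\sum_i\int_i\big(2\operatorname{Re}x^*Q_i\phi_i+\phi_i^*S_i\phi_i\big)+\sum_{i,j}\int_i\!\int_j\phi_i(s)^*R_{ij}(s,\theta)\phi_j(\theta)\,d\theta\,ds,\\[1mm]
V_D(z):={}&\tau x^*C_0x+\tau\sum_i\big(2\operatorname{Re}x^*C_iy_i-y_i^*S_i(-\tau_i)y_i\big)\\
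&+\tau\sum_i\int_i\big(2\operatorname{Re}x^*B_i\phi_i+\phi_i^*\dot S_i\phi_i\big)+\sum_{i,j}\int_i\!\int_j\phi_i(s)^*G_{ij}(s,\theta)\phi_j(\theta)\,d\theta\,ds,
\end{aligned}$$

where

$$\begin{aligned}
C_0&:=A_0P+PA_0^T+\sum_i\big(\tau A_iQ_i(-\tau_i)^T+\tau Q_i(-\tau_i)A_i^T+S_i(0)\big),\\
C_i&:=\tau A_iS_i(-\tau_i),\\
B_i(s)&:=A_0Q_i(s)+\dot Q_i(s)+\sum_jA_jR_{ji}(-\tau_j,s),\\
G_{ij}&:=\partial_sR_{ij}+\partial_\theta R_{ij}.
\end{aligned}$$

These are the quadratic forms of the operators $\mathcal P$ and $\mathcal D$ in [1, Thm. 5], with three misprints corrected. The printed statement has an extra factor $\tau$ on $S_i(0)$, omits $A_j$ from $B_i$, and interchanges the arguments in the second term of $G_{ij}$. The coefficients above are those derived in the proof given there. For $K=1$ they are exactly those of the single-delay theorem [1, Thm. 3].

Both forms are Hermitian with real coefficients, so $V(z_1+\mathrm iz_2)=V(z_1)+V(z_2)$ for real $z_1,z_2$, and likewise for $V_D$. The inequalities below therefore pass from real to complex vectors, and from now on we allow complex vectors in $X$ and $Y$.

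The first lemma discards the boundary condition.

**Lemma 3.** *Suppose that $V(z)\ge0$ and $V_D(z)\le-\epsilon|x|^2$ for all $z\in X$. Then both inequalities hold for all $z\in Y$, and $S_i(0)\ge0$ for every $i$.*

*Proof.* For $0<h<\tau_1$, let $e_h(s):=\max(0,1+s/h)$. Given $z\in Y$, replace each $\phi_i$ by $\phi_i+e_h\,(x-\phi_i(0))$. The new vector lies in $X$ and has the same $x$ and $y_i$. As $h\to0$, its functions converge boundedly to the $\phi_i$ at every $s<0$. Neither form contains a derivative of $\phi_i$, so dominated convergence gives both inequalities for $z$.

Now take $x=0$, $\phi_i=e_hc$ with $c\in\mathbb C^n$, and $\phi_j=0$ for $j\ne i$. We have $\int_ie_h^2=h/3$, and the $L_2$ norm of $R_{ii}$ on $[-h,0]^2$ tends to zero. Hence $0\le V(z)=\frac{\tau h}{3}\,c^*S_i(0)c+o(h)$. ∎

Next, let $\lambda$ be a characteristic root. Transposition preserves determinants, so there is a $v\neq0$ with $\lambda v=A_0^Tv+\sum_ie^{-\lambda\tau_i}A_i^Tv$. Define

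$$w:=(v,w_1,\dots,w_K)\in Y,\qquad w_i(s):=\tau e^{-\lambda(s+\tau_i)}A_i^Tv.$$

Then

$$\dot w_i=-\lambda w_i,\qquad w_i(-\tau_i)^*=\tau v^*A_i,\qquad \tau v^*A_0+\sum_iw_i(0)^*=\tau\bar\lambda v^*.\tag{5}$$

**Lemma 4.** *The vector $w$ satisfies*

$$V_D(w)=2(\operatorname{Re}\lambda)\,V(w)+\tau\sum_i\big(v-w_i(0)\big)^*S_i(0)\big(v-w_i(0)\big).\tag{6}$$

*Proof.* Set

$$p:=Pv+\sum_j\int_jQ_jw_j,\qquad g_i(s):=\tau Q_i(s)^Tv+\sum_j\int_jR_{ij}(s,\theta)w_j(\theta)\,d\theta,$$

and let $f_i:=\operatorname{Re}\,w_i^*(2g_i+\tau S_iw_i)$. The functions $g_i$ and $f_i$ are of class $W_2$. Grouping terms in the definitions gives

$$V(w)=\tau v^*p+\sum_i\int_iw_i^*(g_i+\tau S_iw_i),\tag{7}$$

$$V_D(w)=2\tau\operatorname{Re}v^*A_0p+\sum_i\Big[\tau v^*S_i(0)v+f_i(-\tau_i)+\operatorname{Re}\int_iw_i^*(2\dot g_i+\tau\dot S_iw_i)\Big].\tag{8}$$

In (8), the first term collects everything containing $A_0$. By the second relation in (5), the terms containing $A_i$, together with $-\tau y_i^*S_i(-\tau_i)y_i$, add up to $f_i(-\tau_i)$. The terms containing $\dot Q_i$ and $G_{ij}$ add up to $2\operatorname{Re}\sum_i\int_iw_i^*\dot g_i$, because by (3) the $\partial_\theta$ part of the double sum is the complex conjugate of the $\partial_s$ part.

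Since $\dot w_i=-\lambda w_i$, the product rule gives

$$\dot f_i=\operatorname{Re}\,w_i^*(2\dot g_i+\tau\dot S_iw_i)-2\operatorname{Re}\big[\bar\lambda\,w_i^*(g_i+\tau S_iw_i)\big].$$

Integrating over $[-\tau_i,0]$, we find that the $i$th bracket in (8) equals

$$\tau v^*S_i(0)v+f_i(0)+2\operatorname{Re}\Big[\bar\lambda\int_iw_i^*(g_i+\tau S_iw_i)\Big].$$

By (4), $g_i(0)=p-\tau S_i(0)v$. The first two terms therefore complete a square:

$$\tau v^*S_i(0)v+f_i(0)=2\operatorname{Re}w_i(0)^*p+\tau\big(v-w_i(0)\big)^*S_i(0)\big(v-w_i(0)\big).$$

Now sum over $i$. By the last relation in (5), the terms containing $p$ total $2\operatorname{Re}[\bar\lambda\,\tau v^*p]$. By (7), these and the integrals add up to $2\operatorname{Re}[\bar\lambda V(w)]$. Since $V(w)$ is real, (6) follows. ∎

## VI. The Dual Stability Condition for Multiple Delays

**Theorem 5.** *Let $P,Q_i,S_i,R_{ij}$ be as in Section V. Suppose that, for some $\epsilon>0$,*

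$$V(z)\ge0\quad\text{and}\quad V_D(z)\le-\epsilon|x|^2\qquad\text{for all }z=(x,\phi_1,\dots,\phi_K)\in X.$$

*Then System (1) is exponentially stable.*

*Proof.* Let $\lambda$ be a characteristic root, and let $w$ be as in Lemma 4. By Lemma 3 we have $V(w)\ge0$ and $V_D(w)\le-\epsilon|v|^2$, and the sum in (6) is nonnegative. Therefore

$$2(\operatorname{Re}\lambda)\,V(w)\le V_D(w)\le-\epsilon|v|^2<0,$$

which forces $\operatorname{Re}\lambda<0$. The root criterion of Section III completes the proof. ∎

The hypotheses of [1, Thm. 5] are $V(z)\ge\epsilon\|z\|^2$ and $V_D(z)\le-\|z\|^2$ on $X$. These imply ours, so that theorem follows in full. The case $K=1$ gives [1, Thm. 3].

**Example.** Our hypotheses admit certificates to which Theorem 2 does not apply. Let $n=K=\tau=1$, $A_0=-1$ and $A_1=0$. Take $P=1$, $Q_1(s)=e^s$, $S_1=0$ and $R_{11}(s,\theta)=e^{-|s-\theta|}$. Then $B_1=0$, $G_{11}=0$ and $V_D(z)=-2|x|^2$. Moreover $V\ge0$, since $V$ is the positive definite kernel $e^{-|s-\theta|}$ evaluated on the measure $x\delta_0+\phi_1\,ds$. Theorem 5 applies, although the operator associated with $V$ is compact and so has no bounded inverse.

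## VII. Conclusion

The dual stability theorem for multi-delay systems follows from the identity (6) and a short approximation lemma. The identity replaces the expansion of $\langle z,\mathcal{AP}z\rangle$ in the earlier proof. The invariance of $X$, the inversion of $\mathcal P$, the equality $\mathcal P(X)=X$ and the abstract semigroup principle are no longer needed. The proof also explains the structural constraints (4): they turn the boundary terms at $s=0$ into a square. An inverse is still required to recover feedback gains in synthesis, but it plays no part in proving stability.

## Appendix: Proof of Proposition 1

Put $r=-s$, and let a prime denote $d/dr$. Then $Z=\mathbb R\times L_2[0,1]$ and $\mathcal A(x,\phi)=(0,-\phi')$, and $X$ consists of the pairs with $\phi\in W_2$ and $\phi(0)=x$. We use the weighted Hardy operator and its adjoint,

$$(H\phi)(r)=\int_0^1t\,\phi(rt)\,dt=\frac1{r^2}\int_0^r\rho\,\phi(\rho)\,d\rho,\qquad (H^*\phi)(r)=r\int_r^1\frac{\phi(\rho)}{\rho^2}\,d\rho.$$

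Minkowski's inequality gives $\|H\|\le\int_0^1t^{1/2}dt=2/3$. Let $\delta=1/30$, $c=3/2-\delta$ and $\ell=x+\int_0^1\phi$. Define the bounded self-adjoint operator

$$\mathcal P(x,\phi):=\big(\ell-\delta x,\ \ \ell+(c+r)\phi-(H+H^*)\phi\big).$$

*Coercivity.* Since $x^2\le2\ell^2+2\|\phi\|^2$, we have $\ell^2\ge\ell^2/10\ge x^2/20-\|\phi\|^2/10$. Thus

$$\langle z,\mathcal Pz\rangle\ge\ell^2-\delta x^2+\big(c-\tfrac43\big)\|\phi\|^2\ge\tfrac1{60}x^2+\tfrac1{30}\|\phi\|^2.$$

*Invariance.* Let $(x,\phi)\in X$, $a=H\phi$ and $b=H^*\phi$. Differentiation under the integral shows that $a\in W_2$, and clearly $a(0)=x/2$. Integration by parts gives

$$b(r)=\phi(r)-r\phi(1)+r\int_r^1\frac{\phi'(\rho)}{\rho}\,d\rho,\qquad b'(r)=-\phi(1)+\int_r^1\frac{\phi'(\rho)}{\rho}\,d\rho.$$

Hence $b(0)=x$ by the Cauchy-Schwarz inequality, and $b\in W_2$ by Hardy's inequality. The second component of $\mathcal P(x,\phi)$ is therefore in $W_2$, and its value at $r=0$ is $\ell+cx-\frac32x=\ell-\delta x$. So $\mathcal P(X)\subset X$.

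*The dual inequality.* The definitions give $ra'=\phi-2a$ and $rb'=b-\phi$. With $m=a+b$ and $k=b-2a$, it follows that $rm'=k$ and $3\phi=2m-k-rk'$. Consequently

$$3\phi m'=\big(m^2-\tfrac12k^2\big)'-r(m')^2.$$

The function $m^2-\frac12k^2$ equals $\frac94x^2$ at $r=0$. Since $b(1)=0$, it equals $-a(1)^2$ at $r=1$. Thus $\int_0^1\phi m'\le-\frac34x^2$, and

$$2\langle z,\mathcal{AP}z\rangle=cx^2-(c+1)\phi(1)^2-\|\phi\|^2+2\int_0^1\phi m'\le-\delta x^2-\|\phi\|^2\le-\delta\|z\|^2.$$

The operator $\mathcal P/\delta$ has all the required properties. ∎
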